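\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\widetilde{\mathbb A}}
\newcommand{\D}{\widetilde{\mathbb D}}
\newcommand{\E}{\widetilde{\mathbb E}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dimz}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\title{Tame Schofield sequences from Auslander--Reiten orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a Euclidean quiver and $k$ a field. Sz\'ant\'o and Sz\"oll\H{o}si determined the Schofield pairs of all exceptional $kQ$-modules, by a computer search for one orientation of each tree, followed by reflections. We give a short proof of the classification, in a closed form valid for every type and orientation. Apart from the Kronecker sequences and the sequences inside a tube, all Schofield sequences are read off from the moments at which a vertex enters the support along the $\tau^{-1}$-orbit of an indecomposable projective module.
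\end{abstract}

\section{Introduction}

Throughout, $k$ is an arbitrary field, $Q$ is a finite quiver without oriented cycles, and modules are finite dimensional $kQ$-modules. An indecomposable module is \emph{exceptional} if it has no self-extensions. Two exceptional modules form an \emph{orthogonal exceptional pair} $(Y,X)$ when $\Hom(X,Y)$, $\Hom(Y,X)$ and $\Ext^1(X,Y)$ all vanish.

\begin{defn}
A \emph{Schofield sequence} for an exceptional module $Z$ is an exact sequence
\[
0\to uX\to Z\to vY\to 0\qquad(u,v\ge1)
\]
in which $(Y,X)$ is an orthogonal exceptional pair. One calls $(Y,X)$ a \emph{Schofield pair}, $X$ a \emph{Schofield submodule} and $Y$ a \emph{Schofield factor} of $Z$. Sequences with isomorphic terms are identified.
\end{defn}

The interest of these sequences comes from the following result, by which every exceptional module can be built from the simple ones.

\begin{thm}[Schofield, see \cite{Ringel96}]\label{thm:count}
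An exceptional module whose support has $s$ vertices has exactly $s-1$ Schofield pairs.
\end{thm}

Ringel \cite{Ringel06} pointed out the lack of a convenient way to find these pairs from $Z$. For Dynkin quivers, a theorem of Bo Chen shows that Gabriel--Roiter submodules give some of them (see \cite{Ringel06}). For Euclidean quivers the problem was solved by Sz\'ant\'o and Sz\"oll\H{o}si \cite[Theorem 16 and the procedure following it]{SzSz}, and this is the work closest to ours. They prove a numerical criterion and treat type $\A_m$ by separate arguments. For each canonically oriented tree they test decompositions of dimension vectors by computer, using Theorem~\ref{thm:count} to confirm that all pairs have been found. The results are recorded in long lists, which are carried to other orientations by reflection functors.

Here we obtain the classification by a single argument. Whether $X$ is a Schofield submodule of $Z$ with $u=v=1$ is decided by $\Hom(X,Z)$, $\Ext^1(Z,X)$ and the two lengths. For preprojective $X$, the Auslander--Reiten formula identifies the dimensions of these two spaces with coordinates of consecutive modules in the $\tau$-orbit of $Z$. So the submodules can be read from that orbit and need not be searched for. This leads to Theorem~\ref{thm:main}, which lists all Schofield sequences in terms of finite sets of integers $E_{ij}$, and to a procedure for a given $Z$. The proof uses no computation, no reflection functors and no distinction between the Euclidean types, and it does not use Theorem~\ref{thm:count}. The Appendix evaluates the sets $E_{ij}$ by hand for every Euclidean quiver.

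The ingredients are known. Proposition~\ref{prop:special} is due to Hubery \cite[Lemma 2]{Hubery} and to \cite[Propositions 7 and 9]{SzSz}. Lemma~\ref{lem:criterion} is a case of the mutation of exceptional pairs \cite{CB}, and is close to \cite[Corollary 8]{SzSz}. Both are proved below. The recursion in the Appendix is the classical knitting of Hom-dimensions \cite{Gabriel}, whose solution for trees is familiar from the McKay correspondence \cite{Kostant}. Our contribution is the description by the sets $E_{ij}$, which takes the place of the search.

\section{Tame quivers and roots}

From now on $Q$ is of type $\A_m$, $\D_m$, $\E_6$, $\E_7$ or $\E_8$, and has $n$ vertices. The facts in this section and the next are standard; see \cite{ARS,DR}.

The Euler form on $\ZZ^{Q_0}$ is $\langle x,y\rangle=\sum_i x_iy_i-\sum_{i\to j}x_iy_j$. The quadratic form $q(x)=\langle x,x\rangle$ is positive semidefinite. Its radical is $\ZZ\delta$, where all $\delta_i$ are positive. The \emph{defect} of $x$ is $\partial x=\langle\delta,x\rangle=-\langle x,\delta\rangle$.

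Vectors are compared componentwise, and $x<y$ means $x\le y$ and $x\ne y$. A \emph{real root} is a vector $x$ with $q(x)=1$, and every real root is positive or negative. If $x$ is a real root, then so is $x-\delta$. Hence either $x>\delta$ or $x<\delta$.

\section{Representations of tame quivers}

We write $[M,N]=\dim_k\Hom(M,N)$ and $[M,N]^1=\dim_k\Ext^1(M,N)$. The length of $M$ is $|M|$, and $x,y,z$ denote the dimension vectors of $X,Y,Z$. Let $P(i)$ and $I(i)$ be the indecomposable projective and injective modules at the vertex $i$. For $t\ge0$ put $P(t,i)=\tau^{-t}P(i)$ and $I(t,i)=\tau^tI(i)$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[label=\roman*)]
\item We have $\langle x,y\rangle=[X,Y]-[X,Y]^1$. If $[M,N]^1=0$, then $[U,V]^1=0$ for every submodule $U$ of $M$ and every quotient $V$ of $N$.
\item We have $[P(j),M]=\dim_k M_j=[M,I(j)]$ and $[N,M]^1=[M,\tau N]=[\tau^{-1}M,N]$.
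\item The indecomposable modules are the preprojectives $P(t,i)$, of defect $-\delta_i$, the regular ones, of defect $0$, and the preinjectives $I(t,i)$, of defect $\delta_i$. If $M$ belongs to an earlier of these three classes than $N$, then $[N,M]=[M,N]^1=0$.
\item Taking dimension vectors gives a bijection from the $P(t,i)$ and $I(t,i)$ to the positive real roots of nonzero defect. We have $\dimz P(t+1,i)=\Phi^{-1}\dimz P(t,i)$, where the Coxeter transformation $\Phi$ is linear and fixes $\delta$.
\item The regular modules form an exact abelian subcategory, whose indecomposable objects are uniserial and lie in tubes. Such an object is exceptional if and only if its regular length is less than the rank of its tube. Its regular composition factors are then pairwise non-isomorphic.
\item The modules $P(t,i)$ and $I(t,i)$ are exceptional. Every exceptional module has endomorphism ring $k$ and is determined by its dimension vector.
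\end{enumerate}
\end{lem}

We also need two general results on hereditary algebras.

\begin{lem}[Happel--Ringel {\cite[Lemma 4.1]{HR}}]\label{lem:HR}
If $X$ and $Z$ are indecomposable and $[Z,X]^1=0$, then every nonzero map $X\to Z$ is injective or surjective.
\end{lem}

\begin{lem}[Ringel \cite{Ringel76}, see also {\cite[Section 1]{Hubery}}]\label{lem:simpl}
Let $(Y,X)$ be an orthogonal exceptional pair and $d=[Y,X]^1$. The modules filtered by $X$ and $Y$ form an exact abelian subcategory. It is equivalent to the category of representations of the quiver with two vertices and $d$ parallel arrows, and $X$, $Y$ are its simple objects. In particular, a Schofield sequence $0\to uX\to Z\to vY\to0$ exists if $d=u=v=1$, and also if $d=2$, $u,v\ge1$ and $|u-v|=1$.
\end{lem}

\section{Tame Schofield sequences}

We first set aside the sequences with multiplicities. A Schofield sequence is called \emph{special} if $(u,v)\ne(1,1)$.

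\begin{prop}\label{prop:special}
A non-special Schofield sequence has $[Y,X]^1=1$. An exceptional module $Z$ has a special Schofield sequence if and only if $\partial z=\pm1$ and $z>\delta$, and then it has only one. Writing $z=w\delta+z_0$ with $0<z_0<\delta$, this sequence is given by
\[
\begin{array}{llll}
x=z_0,& y=\delta-z_0,& (u,v)=(w+1,w)&\text{if }\partial z=-1,\\
x=\delta-z_0,& y=z_0,& (u,v)=(w,w+1)&\text{if }\partial z=1.
\end{array}
\]
\end{prop}

\begin{proof}
Take a Schofield sequence and put $d=[Y,X]^1$. Then
\[
0\le q(x+y)=2-d,\qquad 1=q(z)=(u-v)^2+(2-d)uv .
\]
So either $d=u=v=1$, or $d=2$ and $|u-v|=1$. In the second case $x+y=c\delta$ with $c\ge1$, and $1=\langle x,x+y\rangle=-c\,\partial x$. Thus $x+y=\delta$, $\partial x=-1$ and $\partial z=v-u$, and the sequence has the stated form. It is unique because $z$ determines $w$ and $z_0$.

Conversely, let $\partial z=\pm1$ and $z>\delta$. Take $w$ maximal with $z_0=z-w\delta>0$. Then $w\ge1$, and the real root $z_0$ is less than $\delta$. The stated vectors $x$ and $y$ are positive real roots of defects $-1$ and $1$, so they belong to a preprojective $X$ and a preinjective $Y$. We have $[Y,X]=[X,Y]^1=0$, $\langle x,y\rangle=0$ and $\langle y,x\rangle=-2$. Hence $(Y,X)$ is an orthogonal exceptional pair with $d=2$. Lemma~\ref{lem:simpl} gives the sequence, and its middle term is $Z$ because it is exceptional of dimension vector $z$.
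\end{proof}

\begin{lem}\label{lem:criterion}
Let $X$ and $Z$ be exceptional. A non-special Schofield sequence $0\to X\to Z\to Y\to0$ exists if and only if
\[
[X,Z]=1,\qquad [Z,X]^1=0,\qquad |X|<|Z|.
\]
Dually, an exceptional module $Y$ is a non-special Schofield factor of $Z$ if and only if $[Z,Y]=1$, $[Y,Z]^1=0$ and $|Y|<|Z|$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:HR}, the three conditions give an embedding of $X$ in $Z$. So for both implications we may assume that $X$ is a proper submodule of $Z$, and put $Y=Z/X$. From $\End Z=k$ we get $[Z,X]=[Y,X]=0$. From $[Z,Z]^1=0$ we get $[X,Z]^1=[Z,Y]^1=[X,Y]^1=0$. Therefore
\[
[X,Y]=\langle x,z-x\rangle=[X,Z]-1,\qquad
[Y,X]^1=-\langle z-x,x\rangle=[Z,X]^1+1.
\]
The conditions thus say that $[X,Y]=0$ and $[Y,X]^1=1$, so they are necessary by Proposition~\ref{prop:special}. If they hold, the exact sequence $\Hom(X,Y)\to\Ext^1(Y,Y)\to\Ext^1(Z,Y)$ gives $[Y,Y]^1=0$. Then $[Y,Y]=q(z-x)=2-\langle x,z\rangle-\langle z,x\rangle=1$. So $Y$ is exceptional and $(Y,X)$ is a Schofield pair.
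\end{proof}

For vertices $i,j$ let $h_{ij}(r)=\dim_kP(r,i)_j$ if $r\ge0$, and $h_{ij}(r)=0$ if $r<0$. Lemma~\ref{lem:basic}~ii) lets us move powers of $\tau$ from one argument of $\Hom$ to the other. This gives
\begin{equation}\label{eq:hom}
[P(t,j),P(s,i)]=h_{ij}(s-t)=[I(s,j),I(t,i)],\qquad [P(t,i),I(s,j)]=h_{ij}(s+t).
\end{equation}
Define
\[
E_{ij}=\{\,r\ge0 : h_{ij}(r-1)=0,\ h_{ij}(r)=1\,\},
\]
with $r=0$ omitted when $i=j$. Thus $E_{ij}$ records when $j$ enters the support, with multiplicity one, along the orbit $P(i),\tau^{-1}P(i),\tau^{-2}P(i),\dots$

\begin{lem}\label{lem:finite}
We have $\dimz P(r,i)>\delta$ for some $r$, and once this holds it holds for all larger $r$. In particular, $E_{ij}$ is finite.
\end{lem}

\begin{proof}
The vectors $\dimz P(r,i)$ are distinct positive real roots, so only finitely many are less than $\delta$. If $\dimz P(r,i)>\delta$, then the difference is a positive real root of negative defect. It is therefore the dimension vector of an indecomposable preprojective, and stays positive when $\Phi^{-1}$ is applied.
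\end{proof}

We can now list all Schofield sequences.

\begin{thm}\label{thm:main}
Let $Q$ be a Euclidean quiver with any acyclic orientation. Its special Schofield sequences are those of Proposition~\ref{prop:special}. Its non-special Schofield sequences are exactly the following, where $i,j\in Q_0$ and $r\in E_{ij}$:
\begin{enumerate}[label=\roman*)]
\item $0\to P(t,j)\to P(t+r,i)\to Y\to0$, for $t\ge0$, provided $\delta_j\le\delta_i$;
\item $0\to P(t,i)\to Z\to I(r-1-t,j)\to0$, for $0\le t<r$;
\item $0\to X\to I(t+r,j)\to I(t,i)\to0$, for $t\ge0$, provided $\delta_i\le\delta_j$;
\item $0\to X\to Z\to Z/X\to0$, for $Z$ regular exceptional and $X$ a proper nonzero regular submodule.
\end{enumerate}
In i)--iii), the remaining term is the exceptional module whose dimension vector is given by additivity.
\end{thm}

\begin{proof}
We sort the non-special sequences $0\to X\to Z\to Y\to0$ by the signs of $\partial x$ and $\partial y$.

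i) \emph{$\partial x<0$ and $\partial y\le0$.} This means that $X=P(t,j)$ and $Z=P(t+r,i)$ for some integer $r$, with $\delta_j\le\delta_i$. For such modules \eqref{eq:hom} gives
\[
[X,Z]=h_{ij}(r),\qquad [Z,X]^1=[\tau^{-1}X,Z]=h_{ij}(r-1).
\]
So $r\in E_{ij}$ is necessary, by Lemma~\ref{lem:criterion}. Conversely, if $r\in E_{ij}$, it remains to see that $|X|<|Z|$. There is a nonzero map $X\to Z$, and $X\not\cong Z$. If this map were surjective, its kernel would have defect $\delta_i-\delta_j\ge0$. But a nonzero submodule of $X$ has only preprojective summands, and so has negative defect. Hence the map is injective, by Lemma~\ref{lem:HR}, and $|X|<|Z|$.

ii) \emph{$\partial x<0$ and $\partial y>0$.} Write $X=P(t,i)$ and $Y=I(s,j)$, and put $r=s+t+1$. Then $[Y,X]=[X,Y]^1=0$, and
\[
[X,Y]=h_{ij}(r-1),\qquad [Y,X]^1=[X,\tau Y]=h_{ij}(r).
\]
So $r\in E_{ij}$ says exactly that $(Y,X)$ is an orthogonal exceptional pair with $[Y,X]^1=1$. This is necessary by Proposition~\ref{prop:special} and sufficient by Lemma~\ref{lem:simpl}.

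iii) \emph{$\partial x\ge0$ and $\partial y>0$.} This is dual to i). For $Z=I(t+r,j)$ and $Y=I(t,i)$, formula \eqref{eq:hom} gives $[Z,Y]=h_{ij}(r)$ and $[Y,Z]^1=h_{ij}(r-1)$.

iv) \emph{$\partial x\ge0$ and $\partial y\le0$.} There are nonzero maps $X\to Z$ and $Z\to Y$, so all three modules are regular by Lemma~\ref{lem:basic}~iii). Conversely, let $X$ be a proper nonzero regular submodule of a regular exceptional module $Z$. By Lemma~\ref{lem:basic}~v), both $X$ and $Z/X$ are exceptional. They share no regular composition factor, so there are no nonzero maps between them. Finally, $[X,Z/X]^1=0$ by Lemma~\ref{lem:basic}~i).
\end{proof}

The numbers $h_{ij}(r)$ and the dimension vectors in the non-homogeneous tubes depend only on $Q$. Hence the list does not depend on $k$.

\medskip
We end with the procedure for a single exceptional module $Z$. By Lemma~\ref{lem:basic}~ii),
\[
[P(t,j),Z]=\dim_k(\tau^tZ)_j,\qquad [Z,P(t,j)]^1=\dim_k(\tau^{t+1}Z)_j .
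\]
If $Z$ is not preinjective, a non-special Schofield submodule is either preprojective or as in Theorem~\ref{thm:main}~iv). So Lemma~\ref{lem:criterion} and Proposition~\ref{prop:special} show that the following steps give exactly the Schofield pairs of $Z$.

\medskip\noindent\textbf{Case 1.} $Z$ is preprojective or regular.
\begin{description}
\item[Step 1.] Write down the dimension vectors of $Z,\tau Z,\tau^2Z,\dots$ This sequence reaches zero or is periodic.
\item[Step 2.] Whenever the $j$-th coordinate is $1$ for $\tau^tZ$ and $0$ for $\tau^{t+1}Z$, take $X=P(t,j)$ and $Y=Z/X$, provided $|X|<|Z|$. Only finitely many $P(t,j)$ are shorter than $Z$.
\item[Step 3.] If $Z$ is regular, add $(Z/X,X)$ for each proper nonzero regular submodule $X$. If $\partial z=-1$ and $z>\delta$, add the special pair.
\end{description}

\noindent\textbf{Case 2.} $Z$ is preinjective. Proceed dually, with the orbit $Z,\tau^{-1}Z,\tau^{-2}Z,\dots$ and the factors $Y=I(t,j)$. Add the special pair if $\partial z=1$ and $z>\delta$.

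\section{Appendix}

We evaluate the sets $E_{ij}$, which turns Theorem~\ref{thm:main} into a numerical list. The almost split sequence starting at $P(t,j)$ has middle term $\bigoplus_{l\to j}P(t,l)\oplus\bigoplus_{j\to l}P(t+1,l)$. Applying $\Hom(-,P(t+r,i))$ to it gives
\begin{equation}\label{eq:knit}
h_{ij}(r)=\sum_{l\to j}h_{il}(r)+\sum_{j\to l}h_{il}(r-1)-h_{ij}(r-1)+\varepsilon ,
\end{equation}
where $\varepsilon=1$ if $(j,r)=(i,0)$, and $\varepsilon=0$ otherwise. Since $Q$ is acyclic, this recursion has only one solution that vanishes for $r\ll0$.

\subsection{Type $\A_m$}

Walk once around the cycle, starting from the origin of $\ZZ^2$. Move by $(1,0)$ when going against an arrow and by $(0,-1)$ when following one. If there are $p$ steps of the first kind and $p'$ of the second, each vertex $j$ receives a position $c_j\in\ZZ^2/\ZZ(p,-p')$.

Put $\omega=(r,r)+c_i-c_j$. The two middle terms in \eqref{eq:knit} correspond to $\omega-(1,0)$ and $\omega-(0,1)$, so the recursion becomes
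\[
h(\omega)=h(\omega-(1,0))+h(\omega-(0,1))-h(\omega-(1,1))+\varepsilon,
\]
with $\varepsilon=1$ just for $\omega=0$. It is solved by the number of points of $\ZZ_{\ge0}^2$ in the class $\omega$. Thus $r\in E_{ij}$ means that $\omega$ is nonzero and has exactly one such point, which lies on an axis. That is,
\[
r\in E_{ij}\iff \omega=(a,0)\text{ with }0<a<p,\quad\text{or}\quad \omega=(0,b)\text{ with }0<b<p'.
\]

\subsection{Trees}

Let $Q$ be a tree, and let $A$ be the adjacency matrix of the underlying graph. Define symmetric matrices by
\begin{equation}\label{eq:U}
U_d=0\ \ (d<0),\qquad U_0=1,\qquad U_d=AU_{d-1}-U_{d-2}\ \ (d>0).
\end{equation}
Choose integers $\eta_j$ with $\eta_l=\eta_j+1$ for every arrow $l\to j$. In the variable $d=2r+\eta_i-\eta_j$, the recursion \eqref{eq:knit} becomes \eqref{eq:U}. Hence $h_{ij}(r)=(U_d)_{ij}$, and
\begin{equation}\label{eq:G}
E_{ij}=\Bigl\{\tfrac12(d+\eta_j-\eta_i):d\in G_{ij}\Bigr\},\qquad
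G_{ij}=\{\,d>0:(U_{d-2})_{ij}=0,\ (U_d)_{ij}=1\,\}.
\end{equation}
The sets $G_{ij}=G_{ji}$ do not depend on the orientation.

The matrix $U_d$ is a monic polynomial of degree $d$ in $A$. So the first nonzero value of $(U_d)_{ij}$ is a $1$, at $d=\dist(i,j)$. Therefore \emph{$\dist(i,j)\in G_{ij}$ whenever $i\ne j$}. We call the other elements of $G_{ij}$ \emph{extra}. They can occur only if the sequence $(U_d)_{ij}$, taken in steps of two, returns to zero. Below, $e_i$ is the $i$-th unit vector.

\subsection{Type $\D_m$}

Attach the leaves $1,2$ to the first vertex of the path $5,\dots,m+1$, and the leaves $3,4$ to its last vertex. Put $N=m-2$ and
\[
\rho_0=e_1+e_2,\qquad \rho_s=e_{s+4}\ \ (0<s<N),\qquad \rho_N=e_3+e_4 .
\]
Extend this by $\rho_{-s}=\rho_s=\rho_{s+2N}$. Then $A\rho_s=\rho_{s-1}+\rho_{s+1}$, so
\[
U_d\rho_s=\rho_{s-d}+\rho_{s-d+2}+\dots+\rho_{s+d}\le U_{d+2}\rho_s .
\]
Hence there are no extra elements unless $i$ and $j$ are both leaves.

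For the leaf $1$, write $2e_1=\rho_0+(e_1-e_2)$ and use $A(e_1-e_2)=0$. The entries $(U_d)_{13}$ and $(U_d)_{14}$ are halves of coordinates of $U_d\rho_0$, so they give no extra elements either. The other two entries are
\[
(U_{2r})_{11}=\lfloor r/N\rfloor+\tfrac12\bigl(1+(-1)^r\bigr),\qquad
(U_{2r})_{12}=\lfloor r/N\rfloor+\tfrac12\bigl(1-(-1)^r\bigr).
\]
Thus
\[
G_{11}=\{2r:0<r<m-2,\ r\text{ even}\},\qquad G_{12}=\{2r:0<r<m-2,\ r\text{ odd}\},
\]
and the same holds for the other leaves by symmetry.

\subsection{Types $\E_6$, $\E_7$, $\E_8$}

For $\E_6$ we take the paths $1,2,3,4,5$ and $3,6,7$. For $\E_7$ we take the path $1,\dots,7$, with $8$ joined to $4$. For $\E_8$ we name each vertex by its component of $\delta$: the path is $1,2,3,4,5,6,4',2'$, with $3'$ joined to $6$.

We run \eqref{eq:U} from each leaf $\ell$, up to symmetry. Each string below gives the one-digit numbers $(U_d)_{\ell j}$ for $d=\dist(\ell,j),\ \dist(\ell,j)+2,\dots$

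\begin{center}\small
\begin{tabular}{clll}
\toprule
$j$ & $\E_6$, $\ell=1$ & $\E_7$, $\ell=1$ & $\E_7$, $\ell=8$\\
\midrule
1 & \texttt{1001102} & \texttt{1000101011102} & \texttt{10111}\\
2 & \texttt{101212} & \texttt{100111112212} & \texttt{11122}\\
3 & \texttt{112233} & \texttt{101121223233} & \texttt{112233}\\
4 & \texttt{11122} & \texttt{11122233344} & \texttt{112334}\\
5 & \texttt{10111} & \texttt{11112222333} & \texttt{112233}\\
6 & \texttt{11122} & \texttt{1101211222} & \texttt{11122}\\
7 & \texttt{10111} & \texttt{1001101111} & \texttt{10111}\\
8 & & \texttt{10111121222} & \texttt{1011213}\\
\midrule
$j$ & $\E_8$, $\ell=1$ & $\E_8$, $\ell=2'$ & $\E_8$, $\ell=3'$\\
\midrule
1 & \texttt{1000001000101001101011101111102} & \texttt{100101101111} & \texttt{10101111}\\
2 & \texttt{100001100111101211112211222212} & \texttt{1101112112222} & \texttt{11111222}\\
3 & \texttt{100011101121112221223222333233} & \texttt{1111122222333} & \texttt{112122333}\\
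4 & \texttt{10011111122122232233333344344} & \texttt{11121232333444} & \texttt{112223344}\\
5 & \texttt{10111121222232333343444454555} & \texttt{11122233344455} & \texttt{1122334455}\\
6 & \texttt{1111122222333334444455555666} & \texttt{111223334455566} & \texttt{1122344556}\\
$4'$ & \texttt{1101112112222223323334334444} & \texttt{101112222333434} & \texttt{1112233344}\\
$2'$ & \texttt{100101101111111211212212222} & \texttt{1001011111212213} & \texttt{101112122}\\
$3'$ & \texttt{1010111111212122222232323333} & \texttt{10111212223233} & \texttt{10111222324}\\
\bottomrule
\end{tabular}
\end{center}

In each of the six runs, the last digits form the vector $(U_{2r}+U_{2r-1})e_\ell=\delta+e_\ell$ for some $r$. This vector is $\dimz P(r,\ell)$ for the alternating orientation in which $\ell$ is a sink. By Lemma~\ref{lem:finite}, no further zeros occur.

Now let $i$ lie on the arm of $\ell$ at distance $c$ from $\ell$, possibly at the branch point. Then $e_i=U_ce_\ell$. The Chebyshev identity $U_cU_d=U_{|d-c|}+U_{|d-c|+2}+\dots+U_{d+c}$ expresses $(U_d)_{ij}$ as a sum of consecutive terms of the string for $(\ell,j)$. If $\dist(i,j)\le d\le c$, this sum includes the leading $1$. If $d\ge c$, it has $c+1$ terms. So \emph{the extra elements of $G_{ij}$ are the numbers $d-c$ such that the string for $(\ell,j)$ has, at $d$, a digit $1$ immediately preceded by more than $c$ zeros.}

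Up to exchanging $i$ and $j$ and applying graph automorphisms, the extra elements are therefore the following.

\begin{center}\small
\begin{tabular}{cl}
\toprule
 & $(i,j)$: extra elements of $G_{ij}$\\
\midrule
$\E_6$ & $(1,1)$: 6;\quad $(1,2)$: 5;\quad $(1,5)$: 8\\
\midrule
$\E_7$ & $(1,1)$: 8, 12, 16;\quad $(1,2)$: 7;\quad $(1,3)$: 6;\quad $(1,6)$: 11;\quad $(1,7)$: 12, 18;\\
 & $(1,8)$: 8;\quad $(2,2)$: 6;\quad $(8,8)$: 4\\
\midrule
$\E_8$ & $(1,1)$: 12, 20, 24, 30, 36, 40, 48;\quad $(1,2)$: 11, 19, 29;\quad $(1,3)$: 10, 18;\\
 & $(1,4)$: 9;\quad $(1,5)$: 8;\quad $(1,4')$: 12;\quad $(1,2')$: 13, 17, 23;\quad $(1,3')$: 10, 14;\\
 & $(2,2)$: 10, 18;\quad $(2,3)$: 9;\quad $(2,4)$: 8;\quad $(2,2')$: 12;\quad $(3,3)$: 8;\\
 & $(4',2')$: 5;\quad $(2',2')$: 6, 10;\quad $(2',3')$: 7;\quad $(3',3')$: 4\\
\bottomrule
\end{tabular}
\end{center}

Theorem~\ref{thm:count}, applied to $P(t,i)$ for large $t$, provides an independent check. The sum of $|G_{ij}|$ over all $j$ with $\delta_j\le\delta_i$ must be $n-1$ if $\delta_i>1$, and $n-2$ if $\delta_i=1$. The values above satisfy this for every $i$.

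\subsection{Recovering the lists for the canonical orientations}

The lists of \cite{SzSz} are obtained by inserting the canonical orientations into \eqref{eq:G} and Theorem~\ref{thm:main}. For example, orient $\E_6$ towards the vertex $3$, so that $\eta_j=\dist(j,3)$. Then
\[
G_{21}=\{1,5\},\qquad G_{22}=\emptyset,\qquad G_{24}=G_{26}=\{2\},\qquad G_{25}=G_{27}=\{3\}.
\]
By Theorem~\ref{thm:main}~i), the module $P(t,2)$ with $t\ge3$ has the Schofield submodules
\[
P(t-1,1),\quad P(t-3,1),\quad P(t-1,4),\quad P(t-1,6),\quad P(t-2,5),\quad P(t-2,7),
\]
as listed there.

We have not collated every printed line of those lists, and some lines of the arXiv version need correcting. For instance, its entry for $P(t,1)$ with $t>4$ in type $\E_6$ includes the pair $(I(4-t,1),P(t-2,2))$, whose first index is negative. This pair comes from Theorem~\ref{thm:main}~ii) with $3\in E_{21}$, and exists only for $t=2,3,4$. For $t\ge6$ the special pair should appear instead.

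\begin{thebibliography}{99}

\bibitem{ARS} M. Auslander, I. Reiten, S. O. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge Stud. Adv. Math. 36, Cambridge University Press, 1995.

\bibitem{CB} W. Crawley-Boevey, Exceptional sequences of representations of quivers, in: \emph{Representations of Algebras (Ottawa, 1992)}, CMS Conf. Proc. 14, 1993, 117--124.

\bibitem{DR} V. Dlab, C. M. Ringel, Indecomposable representations of graphs and algebras, \emph{Mem. Amer. Math. Soc.} 173 (1976).

\bibitem{Gabriel} P. Gabriel, Auslander--Reiten sequences and representation-finite algebras, in: \emph{Representation Theory I}, Lecture Notes in Math. 831, Springer, 1980, 1--71.

\bibitem{HR} D. Happel, C. M. Ringel, Tilted algebras, \emph{Trans. Amer. Math. Soc.} 274 (1982), 399--443.

\bibitem{Hubery} A. Hubery, Hall polynomials for affine quivers, \emph{Represent. Theory} 14 (2010), 355--378. Numbering as in arXiv:math/0703178.

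\bibitem{Kostant} B. Kostant, The McKay correspondence, the Coxeter element and representation theory, \emph{Ast\'erisque}, hors s\'erie (1985), 209--255.

\bibitem{Ringel76} C. M. Ringel, Representations of $K$-species and bimodules, \emph{J. Algebra} 41 (1976), 269--302.

\bibitem{Ringel96} C. M. Ringel, Exceptional objects in hereditary categories, \emph{An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a Ser. Mat.} 4 (1996), 150--158.

\bibitem{Ringel06} C. M. Ringel, The theorem of Bo Chen and Hall polynomials, \emph{Nagoya Math. J.} 183 (2006), 143--160.

\bibitem{SzSz} Cs. Sz\'ant\'o, I. Sz\"oll\H{o}si, Schofield sequences in the Euclidean case, arXiv:1912.07731.

\end{thebibliography}

\end{document}
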